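# Conformal blocks as Taylor series of generalized theta functions

Claude

*Autonomous unpublished manuscript*

## Introduction

This paper gives a short proof of the theorem of Beauville and Laszlo [B-L] that identifies generalized theta functions with conformal blocks. Let $X$ be a smooth connected projective curve of genus $g$ over an algebraically closed field $k$ of characteristic $0$. *Generalized theta functions* of level $c$ are the sections of $\mathcal L^c$, where $\mathcal L$ is the determinant bundle on the moduli space $\mathcal{SU}_X(r)$ of semi-stable rank $r$ bundles with trivial determinant.

To define conformal blocks, fix a point $p\in X$ and a local coordinate $z$ at $p$, and view $A=\mathcal O(X-p)$ as a subring of $K=k((z))$. Let $V$ be the basic representation of level $c$ of the central extension of $\mathfrak{sl}_r(K)$, with highest weight vector $v$. A *conformal block* is a linear form on $V$ annihilated by $\mathfrak{sl}_r(A)$.

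The theorem says that these two spaces are canonically isomorphic. We prove it for all $g$, $r$ and $c$, together with its versions for the moduli stack and for arbitrary degree (theorems 7.9, 8.5, 9.1 and 9.4 in the arXiv version of [B-L]).

The isomorphism is given by a formula. Let $x_1,\dots,x_n$ be matrices, each the product of an element of $K$ and a constant matrix of square zero. The transition function $(1+t_1x_1)\cdots(1+t_nx_n)$ around $p$ defines a family of bundles $E_t$ parametrized by $\mathbf A^n$. The determinant bundle is trivial on $\mathbf A^n$, so a theta function $\theta$ becomes a polynomial in $t$. The corresponding conformal block $\Phi(\theta)$ is read off from the coefficients of these polynomials:
$$\theta(E_t)=\big\langle \Phi(\theta),\ \exp(t_1x_1)\cdots\exp(t_nx_n)\,v\big\rangle .$$

The proof runs as follows. The Plücker vectors of the lattices in $K^r$ form a cone $C$ in the semi-infinite wedge space (§1). Taylor expansion identifies the regular functions of degree $c$ on $C$ with $V^*$ (§2). The sections of $\mathcal L^c$ on the moduli stack are those functions which are invariant under the abstract group $SL_r(A)$ (§3). They are also the functions annihilated by $\mathfrak{sl}_r(A)$, because each element of $SL_r(A)$ is joined to $1$ by a rational curve (§4). One interpolation lemma supplies the geometry for both §3 and §4. We pass to the moduli space in §5.

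The theorem was also proved, for all simple simply connected groups, by Faltings [F1] and by Kumar, Narasimhan and Ramanathan [K-N-R]. The standard proof today is that of [B-L] as streamlined by Laszlo and Sorger [L-S], with an idea of Drinfeld; see [Z], [Ku2], and the recent survey [Da]. It treats loop groups as ind-schemes and rests on four results:

- the presentation of the moduli stack as a double quotient of the loop group;
- the construction of the central extension of that group;
- the integrality of the affine Grassmannian and of the ind-group $SL_r(A)$;
- the Borel–Weil theorem of Kumar [Ku1] and Mathieu [M].

We use none of them. Since the moduli stack is smooth, a section can be defined by its values, and the question of nilpotents on the Grassmannian or on $SL_r(A)$ never arises. The central extension of the group is replaced by the fact that a polynomial without zeros is constant. The form of the Borel–Weil theorem that we need is proved in full in §2. From representation theory we quote only the presentation of $V$ by generators and relations. From geometry we quote the basic properties of the moduli stack, the moduli space, Quot schemes and the determinant of cohomology. Like [B-L], we treat $SL_r$ only.

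Several ideas are borrowed. Describing theta functions as invariant functions of lattices is the plan of [B-L]. Our lemma 3.4 strengthens their lemma 3.5 and uses the same induction on the rank, and §5 follows their §8. The wedge representation is classical [K-P1], and the trace computation in 1.4 goes back to Tate [T]. For the Plücker embedding of the space of lattices, see [P-S] and [M-W-Y]. Testing functions on products of root subgroups comes from Kac and Peterson [K-P2]. Proving a Borel–Weil theorem by Taylor expansion is the approach of Pressley and Segal in the holomorphic setting ([P-S], ch. 11); compare [F2] and [Z] in the algebraic one. Our contribution is to combine these ideas into a proof which needs no algebraic structure on loop groups.

## 1. The wedge space and the cone of lattices

*The representation $V$*

(1.1) A variety is a reduced separated $k$-scheme of finite type, and points are closed points. We fix integers $r\ge2$, $c\ge0$ and $0\le d<r$. The case discussed in the introduction is $d=0$. (For $r=1$ both spaces are $k$.)

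Put $\mathcal O=k[[z]]$. Let $\mathfrak g=\mathfrak{sl}_r(K)\oplus k\kappa$ be the Lie algebra in which $\kappa$ is central and
$$[x,y]=(xy-yx)+\operatorname{Res}\operatorname{Tr}\Big(\frac{dx}{dz}\,y\Big)\,\kappa .$$

We call a matrix *elementary* if it has the form $a\nu$, with $a\in K$, $\nu\in M_r(k)$ and $\nu^2=0$. The square-zero matrices $E_{ij}$ and $E_{ii}+E_{ij}-E_{ji}-E_{jj}$, for $i\ne j$, span $\mathfrak{sl}_r(k)$. Hence $\mathfrak{sl}_r(K)$ and $\mathfrak{sl}_r(A)$ are each spanned by the elementary matrices they contain.

(1.2) Let $\mathfrak b$ be the algebra of those $x\in\mathfrak{sl}_r(\mathcal O)$ for which $x(0)$ is upper triangular. Let $\varpi_d(x)$ be the sum of the first $d$ diagonal entries of $x(0)$. Put $y_0=z^{-1}E_{1r}$, and $y_i=E_{i+1,i}$ for $0<i<r$.

We write $V$ for the irreducible $\mathfrak g$-module $V_{c\varpi_d,c}$ of level $c$ and highest weight $c\varpi_d$. By [K], cor. 10.4, *$V$ is the $\mathfrak g$-module with one generator $v$ and the relations*
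$$\kappa v=cv,\qquad xv=c\varpi_d(x)v\ \ (x\in\mathfrak b),\qquad y_iv=0\ \ (i\neq d),\qquad y_d^{\,c+1}v=0. \tag{1.2}$$

The setting of [K] has complex coefficients, polynomial loops and a degree operator. These differences are harmless. The modules are defined over $\mathbf Q$, each vector of a Verma module is killed by $z^N\mathfrak{sl}_r(\mathcal O)$ for large $N$, and the degree operator can be omitted by [K], §9.10.

*The wedge space*

(1.3) Let $\varepsilon_1,\dots,\varepsilon_r$ be the standard basis of $K^r$, and put $L_N=z^N\mathcal O^r$. For $N\geq0$ let
$$F_N=\textstyle\bigwedge^{rN+d}(K^r/L_N),$$
the exterior power being taken over $k$. Right multiplication by $z^N\varepsilon_1\wedge\dots\wedge z^N\varepsilon_r$ embeds $F_N$ in $F_{N+1}$. Let $F$ be the union of the $F_N$.

Let $u$ be a $k$-linear endomorphism of $K^r$ which kills $L_N$ for large $N$. It acts compatibly on the corresponding spaces $F_N$ by the Leibniz rule. This gives an operator $\sigma(u)$ on $F$, and $\sigma$ preserves commutators. Moreover:

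$(*)$ *If $u(K^r)\subset L_n$, then $\sigma(u)$ acts on $F_n$ as the scalar $\operatorname{Tr}u$.*

Here the trace is taken on $L_n/L_N$ for large $N$, so it is the sum of the diagonal entries of $u$ relative to the vectors $z^j\varepsilon_i$. To see $(*)$, write an element of $F_n$ inside $F_N$ as $\omega\wedge\eta$, where $\eta$ generates $\det(L_n/L_N)$. The terms in which $u$ is applied to a factor of $\omega$ vanish.

Let $\pi_N$ be the truncation of $K^r$ which deletes the terms of degree $\ge N$ in $z$. Let $x=\sum x_jz^j\in\mathfrak{sl}_r(K)$ have a pole of order $\le m$, where $m\geq 0$. We set
$$\hat x\,w=\sigma(x\pi_N)\,w\qquad\text{for } w\in F_n,\ N\ge n+m.$$
This does not depend on $N$, by $(*)$: the operator $x(\pi_{N+1}-\pi_N)$ has image in $L_n$ and trace $\operatorname{Tr}x_0=0$. Note that $\hat xF_n\subset F_{n+m}$. We also put $\hat\kappa=1$.

**Proposition 1.4.** — *The map $\xi\mapsto\hat\xi$ is a representation of $\mathfrak g$ on $F$.*

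Let $x,y\in\mathfrak{sl}_r(K)$ have poles of order $\le m$. Put $N=n+2m$ and $\pi=\pi_N$. On $F_n$ we have
$$[\hat x,\hat y]-\widehat{xy-yx}=\sigma(u),\qquad\text{where}\quad u=y(1-\pi)x\pi-x(1-\pi)y\pi .$$
The image of $u$ lies in $L_n$, so this operator is the scalar $\operatorname{Tr}u$.

The diagonal block of $y(1-\pi)x\pi$ on $z^ik^r$ is $\sum_{j\ge N-i}y_{-j}x_j$ if $i<N$, and $0$ otherwise. Its trace is therefore $\sum_{j>0}j\operatorname{Tr}(x_jy_{-j})$. Exchanging $x$ and $y$ and subtracting, we get
$$\operatorname{Tr}u=\sum_{j\in\mathbf Z}j\operatorname{Tr}(x_jy_{-j})=\operatorname{Res}\operatorname{Tr}\Big(\frac{dx}{dz}\,y\Big).\qquad\blacksquare$$

*Lattices*

(1.5) By a *lattice* we mean an $\mathcal O$-submodule $W$ of $K^r$ such that, for some $N$,
$$L_N\subset W\subset L_{-N}\qquad\text{and}\qquad\dim W/L_N=rN+d .$$
For given $N$, these correspond to the $z$-stable subspaces of dimension $rN+d$ in $L_{-N}/L_N$. They form a closed subset $Q_N$ of a Grassmannian, to which we give the reduced structure.

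The Plücker line $\ell(W)=\det(W/L_N)\subset F$ does not depend on $N$. The nonzero vectors of the lines $\ell(W)$, for $W\in Q_N$, form a locally closed subvariety $C_N$ of a finite-dimensional subspace of $F$. We put $C=\bigcup C_N$.

**Proposition 1.6.** — *Let $x$ be an elementary matrix with a pole of order $\le m$. Let $W\in Q_n$, and let $w$ be a generator of $\ell(W)$. The series $\exp(t\hat x)w$ is finite, and for each $t\in k$ its sum generates $\ell((1+tx)W)$. The resulting map $\mathbf A^1\times C_n\to C_{n+m}$ is a morphism.*

Put $N=n+2m$, $\pi=\pi_N$ and $u=x\pi$. Since $\pi$ commutes with constant matrices, we have $x\pi x=0$. Hence $u$ and $x-u$ have square zero, and
$$1+tx=(1+tu)\big(1+t(x-u)\big).$$
The second factor maps $W$ onto itself, because the image of $x-u$ lies in $L_n\subset W$. Thus $(1+tu)W=(1+tx)W$, and this lattice belongs to $Q_{n+m}$.

On $F_N$ the operator $\exp(t\sigma(u))$ is the exterior power of $1+tu$. So it is polynomial in $t$, and it takes $w$ to a generator of $\ell((1+tx)W)\subset F_{n+m}$. In particular all the vectors $\sigma(u)^jw$ lie in $F_{n+m}$. On that space $\sigma(u)$ agrees with $\hat x$, so $\sigma(u)^jw=\hat x^jw$ for all $j$. ∎

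(1.7) Put $e_{i+rj}=z^{-j-1}\varepsilon_i$ for $1\le i\le r$ and $j\in\mathbf Z$. Then $ze_j=e_{j-r}$. Also $y_ie_j$ equals $e_{j+1}$ if $j\equiv i \pmod r$, and $0$ otherwise. Consider the elements
$$w_0=e_d\wedge e_{d-1}\wedge\dots\wedge e_{1-r},\qquad w_1=e_{d+1}\wedge e_{d-1}\wedge\dots\wedge e_{1-r}$$
of $F_1$. The first generates $\ell(W_0)$, where $W_0=(z^{-1}\mathcal O)^d\oplus\mathcal O^{r-d}$. The definition of the action gives
$$\hat xw_0=\varpi_d(x)w_0\ \ (x\in\mathfrak b),\qquad \hat y_iw_0=0\ \ (i\ne d),\qquad \hat y_dw_0=w_1,\qquad \hat y_dw_1=0. \tag{1.7}$$

We record two facts.

a) *For $(a,b)\neq(0,0)$, the vector $aw_0+bw_1$ lies in $C_1$.* Indeed the span of $ae_d+be_{d+1},\ e_{d-1},\dots,e_{1-r}$ in $L_{-1}/L_1$ is $z$-stable, since $r\ge2$.

b) *Every element of $C$ is proportional to a vector $\exp(\hat x_1)\cdots\exp(\hat x_n)w_0$ with the $x_i$ elementary.* Indeed lattices are free $\mathcal O$-modules with the same determinant as $W_0$, so $SL_r(K)$ acts transitively on them. Since $K$ is a field, this group is generated by the matrices $1+aE_{ij}$, $i\neq j$. Now apply 1.6.

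## 2. The regular functions on the cone

*Derivations*

(2.1) Let $R$ be the algebra of functions $C\to k$ whose restriction to each $C_N$ is regular. Let $R_c$ be the subspace of functions which are homogeneous of degree $c$.

Call a $k$-derivation $D$ of $R$ *continuous* if for each $n$ there is an $N\ge n$ such that $f|_{C_N}=0$ implies $Df|_{C_n}=0$. The continuous derivations form a Lie algebra.

*Lemma* 2.2. — *Let $D$ be a continuous derivation and let $w\in C$. If $(D\mu)(w)=0$ for every linear form $\mu$ on $F$, then $(Df)(w)=0$ for every $f\in R$.*

Choose $n$ with $w\in C_n$, and then $N$ as in 2.1. Near $w$ in $C_N$, the function $f$ is a quotient $P/P'$ of polynomials in linear forms, with $P'(w)\ne0$. Multiply both by a polynomial which vanishes on the rest of $C_N$ but not at $w$. We then have $P'f=P$ on all of $C_N$. Applying $D$ and evaluating at $w$ gives $P'(w)\,(Df)(w)=0$. ∎

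**Proposition 2.3.** — *For each $\xi\in\mathfrak g$ there is a unique continuous derivation $D_\xi$ such that $D_\xi\mu=\mu\circ\hat\xi$ for all linear forms $\mu$. The map $\xi\mapsto-D_\xi$ makes $R_c$ a $\mathfrak g$-module. If $x$ is elementary, then*
$$f(\exp(t\hat x)w)=\sum_{j\ge0}\frac{t^j}{j!}\,(D_x^{\,j}f)(w)\qquad(f\in R,\ w\in C). \tag{2.3}$$

Uniqueness follows from the lemma. For existence it suffices, by linearity, to treat $\kappa$ and the elementary matrices $x$. Put
$$(D_\kappa f)(w)=\frac d{dt}f(tw)\Big|_{t=1},\qquad (D_xf)(w)=\frac d{dt}f(\exp(t\hat x)w)\Big|_{t=0}.$$
By 1.6 these are continuous derivations. They preserve $R_c$ and have the required effect on linear forms. Since $t\mapsto\exp(t\hat x)$ is a one-parameter group, (2.3) is Taylor's formula. Finally $[D_\xi,D_\eta]+D_{[\xi,\eta]}$ kills the linear forms by 1.4, so it is zero by the lemma. ∎

*Taylor expansion at $w_0$*

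**Proposition 2.4.** — *There is an isomorphism of $\mathfrak g$-modules $\Phi:R_c\to V^*$. It is characterized by the identities*
$$f\big(\exp(t_1\hat x_1)\cdots\exp(t_n\hat x_n)\,w_0\big)=\big\langle\Phi(f),\ \exp(t_1x_1)\cdots\exp(t_nx_n)\,v\big\rangle \tag{2.4}$$
*in $k[[t_1,\dots,t_n]]$, for all finite sequences $x_1,\dots,x_n$ of elementary matrices.*

Let $\mathrm{ev}\in R_c^*$ be evaluation at $w_0$. We claim that it satisfies the relations (1.2). Suppose that $\hat\xi w_0=aw_0$ with $a\in k$. Lemma 2.2, applied to $D_\xi-aD_\kappa$, gives $\xi\cdot\mathrm{ev}=ca\,\mathrm{ev}$. By (1.7), this proves every relation except the last.

For $f\in R_c$, the function $(a,b)\mapsto f(aw_0+bw_1)$ is regular on $\mathbf A^2-\{0\}$ by 1.7 a). It is homogeneous of degree $c$, so it is a form of degree $c$. Therefore
$$f(\exp(t\hat y_d)w_0)=f(w_0+tw_1)$$
has degree $\le c$ in $t$. By (2.3) this gives $y_d^{\,c+1}\cdot\mathrm{ev}=0$, and the claim is proved.

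There is thus a $\mathfrak g$-linear map $V\to R_c^*$ taking $v$ to $\mathrm{ev}$. By transposition it defines a $\mathfrak g$-linear map $\Phi:R_c\to V^*$. Applying (2.3) $n$ times gives (2.4). These identities determine $\Phi(f)$, because the vectors $x_1\cdots x_nv$ span $V$.

If $\Phi(f)=0$, then (2.4) and 1.7 b) show that $f=0$.

It remains to prove surjectivity. By (1.7) the vector $w_0^{\otimes c}$ also satisfies (1.2), so there is a $\mathfrak g$-linear map $V\to F^{\otimes c}$ taking $v$ to $w_0^{\otimes c}$. It is injective, since $V$ is irreducible. Given $\phi\in V^*$, extend it to a linear form $\psi$ on $F^{\otimes c}$, and put $f(w)=\psi(w^{\otimes c})$. Then $f$ belongs to $R_c$, and (2.4) holds with $\phi$ in place of $\Phi(f)$. Hence $\Phi(f)=\phi$. ∎

## 3. Lattices and vector bundles

*Framed bundles and their determinant lines*

(3.1) Let $\mathcal M$ be the moduli stack of pairs $(E,\delta)$, where $E$ is a rank $r$ bundle on $X$ and $\delta:\mathcal O_X(dp)\to\bigwedge^rE$ is an isomorphism. It is a smooth algebraic stack, locally of finite type over $k$.

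Put $\lambda(E)=\det H^0(E)\otimes(\det H^1(E))^{-1}$. This construction extends to coherent sheaves on $X\times T$ which are flat over a noetherian scheme $T$, and gives a line bundle on $T$. It is functorial for isomorphisms and commutes with arbitrary base change. It is multiplicative in short exact sequences, compatibly with longer filtrations [K-M]. The *determinant bundle* on $\mathcal M$ is $\mathcal L=\lambda^{-1}$.

(3.2) Put $X^*=X-p$, and let $(E,\delta)$ be a family parametrized by a scheme $T$ of finite type. A *frame* is a basis $(b_1,\dots,b_r)$ of $E$ over $X^*\times T$ such that $b_1\wedge\dots\wedge b_r=\delta(1)$. For large $N$, a frame gives inclusions
$$\mathcal O_{X\times T}(-Np)^r\subset E\subset\mathcal O_{X\times T}(Np)^r .$$
They remain injective on each fibre, so their cokernels are flat over $T$. Hence $E/\mathcal O(-Np)^r$ is a $z$-stable subbundle of rank $rN+d$ of $(L_{-N}/L_N)\otimes\mathcal O_T$. When $T$ is a variety, we obtain a morphism $T\to Q_N$.

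Conversely, take the inverse image in $\mathcal O_{X\times Q_N}(Np)^r$ of the tautological subbundle on $Q_N$. It is flat over $Q_N$ with locally free fibres $E_W$, so it is a vector bundle. Its determinant is a subsheaf of $\mathcal O(rNp)$ which equals $\mathcal O(dp)$ on each fibre, hence everywhere, since $Q_N$ is reduced. We thus have a framed family on $Q_N$, and every framed family over a variety is a pull-back of one of these.

(3.3) For a framed family, multiplicativity gives
$$\lambda(E)\cong\det\big(E/\mathcal O(-Np)^r\big)\otimes\lambda\big(\mathcal O_X(-Np)^r\big).$$
Fix a generator $\omega_0$ of $\lambda(\mathcal O_X^r)$. Define generators $\omega_N$ of $\lambda(\mathcal O_X(-Np)^r)$ by
$$\omega_N=(z^N\varepsilon_1\wedge\dots\wedge z^N\varepsilon_r)\otimes\omega_{N+1}.$$
We obtain an embedding $\lambda(E)\to F\otimes\mathcal O_T$, which is independent of $N$ and commutes with base change. In particular we identify $\lambda(E_W)$ with $\ell(W)$.

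Put $\Gamma=SL_r(A)$. The isomorphisms $E_W\to E_{W'}$ compatible with $\delta$ are exactly the elements $\gamma\in\Gamma$ such that $\gamma W=W'$. Each one induces an isomorphism $\ell(W)\to\ell(\gamma W)$. This defines an action of the abstract group $\Gamma$ on the set $C$.

*Interpolation of frames*

A projective module over a Dedekind ring is free if its determinant is free. So every pair $(E,\delta)$ on $X$ has a frame. In the next lemma, frames are defined as in 3.2, using a given generator $\delta$ of the determinant over $X^*\times T$.

*Lemma* 3.4. — *Let $T$ be an affine variety and $S\subset T$ a finite set. Let $E$ be a bundle of any rank $r\ge1$ on $X\times T$, and $\delta$ a generator of $\bigwedge^rE$ over $X^*\times T$. Suppose given a frame $(b_1^s,\dots,b_r^s)$ of $E_s$ for each $s\in S$. After replacing $T$ by an affine neighbourhood of $S$, these frames extend to a frame of $E$.*

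For $r=1$ take $b_1=\delta$. Let $r\geq2$, and argue by induction.

For every large $n$, Riemann–Roch provides functions $a_s\in A$ such that $b_1^s+a_sb_2^s$ has a pole of order exactly $n$ at $p$. Choose $a\in A\otimes\mathcal O(T)$ with these values on $S$. The substitution $b_1\mapsto b_1-ab_2$ takes frames to frames. So we may assume that each $b_1^s$ has a pole of order exactly $n$. It is then a section of $E_s(np)$ with no zero on $X$.

Since $n$ is large, Serre's vanishing theorem shows that the $b_1^s$ extend to a section $b_1$ of $E(np)$ on $X\times T$. Since $X$ is proper, we can shrink $T$ around $S$ so that $b_1$ vanishes nowhere. Then $E'=E/\mathcal O(-np)b_1$ is a bundle of rank $r-1$. The equation $b_1\wedge\delta'=\delta$ defines a generator $\delta'$ of its determinant over $X^*\times T$.

By induction, after shrinking $T$ again, the images of $b_2^s,\dots,b_r^s$ extend to a frame of $E'$. Lift this frame to sections $b_2,\dots,b_r$ of $E$ over the affine variety $X^*\times T$. Adding suitable multiples of $b_1$ gives them the prescribed values over $S$. ∎

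**Proposition 3.5.** — *For $\theta\in H^0(\mathcal M,\mathcal L^c)$ and a generator $w$ of $\ell(W)$, put $f_\theta(w)=\langle\theta(E_W),w^{\otimes c}\rangle$. The map $\theta\mapsto f_\theta$ is an isomorphism of $H^0(\mathcal M,\mathcal L^c)$ onto the space of $\Gamma$-invariant elements of $R_c$.*

The function $f_\theta$ is $\Gamma$-invariant. It is regular on $C_N$, because it comes from the pull-back of $\theta$ to $Q_N$. It determines $\theta$, since every pair is isomorphic to some $E_W$ and $\mathcal M$ is reduced.

Conversely, let $f\in R_c$ be invariant. It defines an element $\theta(E,\delta)$ of $\lambda(E)^{-c}$ for each pair $(E,\delta)$ on $X$: choose a frame, and note that the result does not depend on the choice.

In a family over a variety $T$, frames exist locally, by the lemma with $S$ a single point. Hence these elements form a regular section of $\mathcal L^c$ on $T$, locally the pull-back of $f$ by a morphism to some $Q_N$. Apply this to a smooth atlas $T\to\mathcal M$. The two pull-backs of the section to $T\times_{\mathcal M}T$ agree at every point, and this scheme is smooth, so they are equal. The section therefore descends to $\mathcal M$, and $f_\theta=f$. ∎

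## 4. The group $SL_r(A)$ and its Lie algebra

**Proposition 4.1.** — *A function $f\in R$ is $\Gamma$-invariant if and only if $D_xf=0$ for all $x\in\mathfrak{sl}_r(A)$.*

Let $U$ be an open subset of $\mathbf A^1$, let $\gamma\in SL_r(A\otimes\mathcal O(U))$, and let $w$ generate $\ell(W)$. The matrix $\gamma$ gives a new frame of the constant family $E_W$ over $U$. The vector $\gamma(t)w$ is the image of $w$ under the corresponding embedding of 3.3. Hence $t\mapsto\gamma(t)w$ is a morphism from $U$ to some $C_N$. Base change to $k[t]/(t-t_0)^2$ shows that *its derivative at $t_0$ depends only on $\gamma(t_0)$, $\gamma'(t_0)$ and $w$.*

Let $x\in\mathfrak{sl}_r(A)$ be elementary. The morphisms $t\mapsto(1+tx)w$ and $t\mapsto\exp(t\hat x)w$ lie over the same family of lattices, by 1.6. Their ratio is a polynomial without zeros, equal to $1$ at $t=0$. Thus
$$(1+tx)\,w=\exp(t\hat x)\,w .$$
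By (2.3) and 1.1, the function $f$ is annihilated by $\mathfrak{sl}_r(A)$ if and only if it is invariant under all these matrices $1+tx$. This proves the "only if" part.

Suppose now that $f$ is invariant under these matrices, and let $\gamma_1\in\Gamma$. Apply lemma 3.4 to the trivial bundle, with $T=\mathbf A^1$ and $S=\{0,1\}$. It gives $U$ and $\gamma$ as above, with $\gamma(0)=1$ and $\gamma(1)=\gamma_1$.

Fix $t_0\in U$. The matrix $\gamma'(t_0)\gamma(t_0)^{-1}$ lies in $\mathfrak{sl}_r(A)$, so it is a sum of elementary matrices $x_i\in\mathfrak{sl}_r(A)$. The curve
$$\beta(t)=\prod_i\big(1+(t-t_0)x_i\big)\cdot\gamma(t_0)$$
agrees with $\gamma$ to first order at $t_0$, and $f(\beta(t)w)$ is constant. So the derivative of $f(\gamma(t)w)$ vanishes at $t_0$. Since $t_0$ is arbitrary and $k$ has characteristic $0$, this function is constant on $U$. Therefore $f(\gamma_1w)=f(w)$. ∎

Propositions 3.5, 4.1 and 2.4 together give the result for the stack.

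**Theorem 4.2.** — *The map $\theta\mapsto\Phi(f_\theta)$ is an isomorphism of $H^0(\mathcal M,\mathcal L^c)$ onto the space of linear forms on $V_{c\varpi_d,c}$ annihilated by $\mathfrak{sl}_r(A)$.* ∎

*Remark* 4.3. — This isomorphism is canonical. Given elementary matrices $x_1,\dots,x_n$, let $E_t$ be the bundle attached to the lattice $(1+t_1x_1)\cdots(1+t_nx_n)W_0$. The vector $\exp(t_1\hat x_1)\cdots\exp(t_n\hat x_n)w_0$ is the only nowhere vanishing section of $\lambda(E_t)$ over $\mathbf A^n$ with value $w_0$ at the origin. In this trivialization, (2.4) becomes the formula of the introduction.

That formula involves neither $F$ nor the coordinate $z$. It depends only on the identification of the highest weight line $kv$ with $\lambda(E_{W_0})^c$. Such a normalization is needed in any case, as $V$ is defined only up to homotheties.

*Remark* 4.4. — For $d>0$, the result is stated in [B-L] with $\varpi_{r-d}$ in place of $\varpi_d$. The two statements are equivalent. Let $J$ be the antidiagonal permutation matrix. The automorphism $x\mapsto-J\,{}^t\!x\,J$, $\kappa\mapsto\kappa$ of $\mathfrak g$ preserves $\mathfrak b$ and $\mathfrak{sl}_r(A)$, and exchanges these two weights.

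## 5. The moduli space

(5.1) Let $\mathcal{SU}_X(r,d)$ be the moduli space of semi-stable bundles of rank $r$ and determinant $\mathcal O_X(dp)$. Any other fixed determinant reduces to one of these by tensoring with a line bundle. Let $\mathcal M^{ss}\subset\mathcal M$ be the open substack of semi-stable bundles, and $\varphi:\mathcal M^{ss}\to\mathcal{SU}_X(r,d)$ the natural map.

Put $h=r/\gcd(r,d)$. Until theorem 5.4 we assume either $g\ge2$, or $g=1$ and $d=0$.

The theta bundle $\mathcal L_{r,d}$ on $\mathcal{SU}_X(r,d)$ is constructed in [D-N], and in [Tu] for $g=1$. Its pull-back by $\varphi$ is $\lambda(E\otimes G)^{-1}$, where $G$ is a fixed bundle of rank $h$ with $\chi(E\otimes G)=0$. In the Grothendieck group of $X$, the class of $G$ differs from that of $\mathcal O_X^h$ by a combination of points. Since $\delta$ trivializes the determinant of $E$ at each of these points, we have $\varphi^*\mathcal L_{r,d}\cong\mathcal L^h$. For $d=0$ we write simply $\mathcal{SU}_X(r)$ and $\mathcal L$.

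*Lemma* 5.2. — *The complement of $\mathcal M^{ss}$ in $\mathcal M$ has codimension $\ge2$.*

Let $T\to\mathcal M$ be a smooth morphism from a connected variety, and $E$ the corresponding family. Suppose $E_t$ is not semi-stable. Let $E'$ be its maximal destabilizing subbundle, of rank $r'$ and degree $d'$, and put $E''=E_t/E'$. Then $\operatorname{Hom}(E',E'')=0$, and Riemann–Roch gives
$$\dim H^1(\mathcal Hom(E',E''))=(rd'-r'd)+r'(r-r')(g-1)\ge2 .$$

Since $\operatorname{Hom}(E',E'')=0$, the tangent space at $(t,E'')$ to the relative Quot scheme of $E$ is the kernel of the obstruction map ([H-L], prop. 2.2.7)
$$T_t(T)\longrightarrow H^1(\mathcal End_0(E_t))\longrightarrow H^1(\mathcal Hom(E',E'')).$$
The first arrow is onto because $T\to\mathcal M$ is smooth. The second is onto because it comes from a surjection of sheaves on a curve. So the Quot scheme has dimension $\le\dim T-2$ near this point. Only finitely many pairs $(r',d')$ occur in the family, and the lemma follows. ∎

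**Proposition 5.3.** — *Pull-back and restriction give isomorphisms*
$$H^0(\mathcal{SU}_X(r,d),\mathcal L_{r,d}^{\,c})\ \xrightarrow{\ \sim\ }\ H^0(\mathcal M^{ss},\mathcal L^{ch})\ \xleftarrow{\ \sim\ }\ H^0(\mathcal M,\mathcal L^{ch}).$$

The second map is bijective by the lemma and Hartogs' theorem, applied on smooth charts.

For the first, it suffices by the projection formula to show that $\varphi_*\mathcal O=\mathcal O$. By construction, $\mathcal{SU}_X(r,d)$ is the good quotient of a smooth variety $Y$, which carries a family of semi-stable bundles, by a group whose orbits are the isomorphism classes. Let $U$ be an open subset of the quotient. A function on $\varphi^{-1}(U)$ takes the same value at $(E,\delta)$ and at $(E,a\delta)$ for $a\in k^*$, since these pairs are isomorphic. As $\delta$ can be chosen locally on $Y$, we get an invariant regular function on the inverse image of $U$ in $Y$. This is the same as a regular function on $U$. ∎

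**Theorem 5.4.** — *For every genus and every $c\geq0$, the space $H^0(\mathcal{SU}_X(r),\mathcal L^c)$ is canonically isomorphic to the space of conformal blocks of level $c$.*

For $g\ge1$, combine 5.3 and 4.2.

For $g=0$ the moduli space is a point, so we must show that $\phi\mapsto\phi(v)$ maps the space of conformal blocks isomorphically onto $k$. We have $K=A+\mathcal O$ and $\mathfrak{sl}_r(\mathcal O)v=0$. So $v$ generates $V$ under $\mathfrak{sl}_r(A)$, and the map is injective. It is nonzero by 4.2, because the canonical section of $\lambda(E(-p))^{-1}\cong\mathcal L$ does not vanish at the trivial bundle. ∎

In the other degrees, 5.3, 4.2 and 4.4 give the following.

**Theorem 5.5.** — *Let $g\ge2$, $0<d<r$ and $h=r/\gcd(r,d)$. The space $H^0(\mathcal{SU}_X(r,d),\mathcal L_{r,d}^{\,c})$ is canonically isomorphic to the space of linear forms on $V_{ch\varpi_{r-d},\,ch}$ annihilated by $\mathfrak{sl}_r(A)$.* ∎

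## References

[B-L] A. Beauville, Y. Laszlo: *Conformal blocks and generalized theta functions.* Commun. Math. Phys. **164**, 385–419 (1994); arXiv:alg-geom/9309003.

[Da] C. Damiolini: *Conformal blocks in algebraic geometry.* arXiv:2604.00183 (2026).

[D-N] J.-M. Drezet, M. S. Narasimhan: *Groupe de Picard des variétés de modules de fibrés semi-stables sur les courbes algébriques.* Invent. Math. **97**, 53–94 (1989).

[F1] G. Faltings: *A proof for the Verlinde formula.* J. Algebraic Geom. **3**, 347–374 (1994).

[F2] G. Faltings: *Algebraic loop groups and moduli spaces of bundles.* J. Eur. Math. Soc. **5**, 41–68 (2003).

[H-L] D. Huybrechts, M. Lehn: *The geometry of moduli spaces of sheaves*, 2nd ed. Cambridge University Press (2010).

[K] V. Kac: *Infinite dimensional Lie algebras*, 3rd ed. Cambridge University Press (1990).

[K-P1] V. Kac, D. Peterson: *Spin and wedge representations of infinite-dimensional Lie algebras and groups.* Proc. Natl. Acad. Sci. USA **78**, 3308–3312 (1981).

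[K-P2] V. Kac, D. Peterson: *Regular functions on certain infinite-dimensional groups.* Arithmetic and Geometry II, Progress in Math. **36**, 141–166. Birkhäuser (1983).

[K-M] F. Knudsen, D. Mumford: *The projectivity of the moduli space of stable curves I: preliminaries on "det" and "Div".* Math. Scand. **39**, 19–55 (1976).

[Ku1] S. Kumar: *Demazure character formula in arbitrary Kac–Moody setting.* Invent. Math. **89**, 395–423 (1987).

[Ku2] S. Kumar: *Conformal blocks, generalized theta functions and the Verlinde formula.* Cambridge University Press (2021).

[K-N-R] S. Kumar, M. S. Narasimhan, A. Ramanathan: *Infinite Grassmannians and moduli spaces of $G$-bundles.* Math. Ann. **300**, 41–75 (1994).

[L-S] Y. Laszlo, C. Sorger: *The line bundles on the moduli of parabolic $G$-bundles over curves and their sections.* Ann. Sci. École Norm. Sup. **30**, 499–525 (1997).

[M] O. Mathieu: *Formules de caractères pour les algèbres de Kac–Moody générales.* Astérisque **159–160** (1988).

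[M-W-Y] D. Muthiah, A. Weekes, O. Yacobi: *The equations defining affine Grassmannians in type A and a conjecture of Kreiman, Lakshmibai, Magyar, and Weyman.* arXiv:1708.06076 (2017).

[P-S] A. Pressley, G. Segal: *Loop groups.* Oxford University Press (1986).

[T] J. Tate: *Residues of differentials on curves.* Ann. Sci. École Norm. Sup. (4) **1**, 149–159 (1968).

[Tu] L. Tu: *Semistable bundles over an elliptic curve.* Adv. Math. **98**, 1–26 (1993).

[Z] X. Zhu: *An introduction to affine Grassmannians and the geometric Satake equivalence.* arXiv:1603.05593 (2016).
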